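\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\moy}[1]{\left\langle #1\right\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Dt}{\widetilde{D}_{\infty}}

\begin{document}

\title{Free-energy amplitude of a thick 1D interface at high temperature:\\ exact crossover exponent and coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the random potential acting on a 1D interface has a finite correlation length $\xi$, the amplitude of the free-energy fluctuations departs from its white-noise value $cD/T$. It becomes $\Dt=f\,cD/T$, where $f$ depends on $T/T_c$ and $T_c=(\xi cD)^{1/3}$. Agoritsas, Lecomte and Giamarchi described this crossover by $f^\gamma\propto(T/T_c)^\gamma(1-f)$. They obtained $\gamma=6$ or $\gamma=3/2$ depending on the approximation, and left the true exponent open.

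We prove that $f=1-\kappa_1(T_c/T)^3+O[(T_c/T)^6\log(T/T_c)]$, with an explicit coefficient $\kappa_1$ equal to $\sqrt{2/\pi}$ for a Gaussian correlator. The limits of infinite length and large distance are taken first, at fixed temperature. Hence $\gamma=3$, and both earlier values are excluded. The proof uses no replica limit, closure or variational Ansatz: it bounds every error by the probability that two polymers meet for the first time in a given time window. It also shows that the free-energy increments are Gaussian up to the same remainder, and gives the leading amplitude, of order $T^{-4}$, for a correlator of zero integral.

Finally we translate the result for magnetic domain walls and growing interfaces. The low-temperature regime is not covered.
\end{abstract}

\maketitle

\section{Introduction}

Domain walls in ultrathin ferromagnets \cite{Lemerle} and fronts in turbulent liquid crystals \cite{Takeuchi} are two realizations of one-dimensional (1D) Kardar-Parisi-Zhang (KPZ) physics \cite{KPZ}. The former are elastic lines in a quenched random potential. A segment of such a line is a 1+1 directed polymer (DP), and the free energy of its endpoint evolves like the height of the latter.

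For an uncorrelated potential the stationary free energy is a Brownian motion \cite{HHF}. Its amplitude is $cD/T$, where $c$ is the elastic constant, $D$ the disorder strength and $T$ the temperature. This number sets the scale of the exact solutions found for that case \cite{SS,ACQ,CLR,Dotsenko10}.

A real potential is correlated on a length $\xi>0$, and the stationary state is then not explicit. It has long been argued that $\xi$ becomes negligible well above a temperature $T_c=(\xi cD)^{1/3}$ \cite{KD,BLR,ALG10}. Agoritsas, Lecomte and Giamarchi \cite{ALG} wrote the amplitude as $\Dt=f\,cD/T$ and proposed
\begin{equation}
 f^{\gamma}=A\,(T/T_c)^{\gamma}\,(1-f) \label{eq:ALG}
\end{equation}
with a numerical constant $A$. Two computations by the Gaussian Variational Method (GVM) gave $\gamma=6$, and a closure of the flow equation gave $\gamma=3/2$. They posed the determination of $\gamma$ as an open question. The crossover has since been studied by simulation \cite{ALGnum}, by further scaling and variational arguments \cite{AL}, by replicas at low temperature \cite{Dotsenko16}, and by a truncated nonperturbative renormalization group \cite{Mathey}. To our knowledge, none of these works controls the first deviation of $f$ from $1$.

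The obstacle is the order of the limits. The amplitude is defined at infinite length, where disorder is strong at every temperature, whereas expansions in the disorder are controlled only up to a finite scale. Stationary states at $\xi>0$ have been constructed rigorously \cite{DGR,Li}, and high-temperature expansions of the mean free energy exist on a cylinder of fixed size \cite{BGK}. The closest work to ours is that of Gu and Quastel \cite{GQ}. They rederived the Brownian invariance at $\xi=0$ from a Gaussian integration by parts, an It\=o formula, and the exchange of two polymers at their first meeting. They bound the term due to $\xi$ by $\xi^{1/2}|\log\xi|^{1/4}$, times a constant that depends on the length. Their method has led to coalescence formulas for solvable models \cite{RSZZ,GQX,Zhang}.

In this paper we start from the same three ingredients, evaluate the term due to $\xi$, and bound what remains uniformly in the length. For a correlator $R_\xi$ of unit integral the result is
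\begin{equation}
 \Dt=\frac{cD}{T}\left[1-\kappa_1\Big(\frac{T_c}{T}\Big)^{3}+O\Big(\Big(\frac{T_c}{T}\Big)^{6}\log\frac{T}{T_c}\Big)\right],
 \qquad
 \kappa_1=\frac12\iint dy\,dy'\,|y-y'|\,R_1(y)R_1(y') . \label{eq:main}
\end{equation}

The paper is organized as follows. Section~\ref{sec:model} defines the model and states the result precisely. Section~\ref{sec:exact} collects identities valid at all temperatures, and Sec.~\ref{sec:amplitude} derives the amplitude from them and from three estimates. We compare with earlier predictions in Sec.~\ref{sec:outlook}, turn to experiments in Sec.~\ref{sec:exp}, and conclude in Sec.~\ref{sec:conclusion}.

The three estimates are proved in the appendices. Appendix~\ref{app:window} controls the removal of the disorder in a time window. Appendix~\ref{app:meet} compares close approaches of two polymers with their first meeting. Appendix~\ref{app:drift} evaluates their mean relative drift at short distance.

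\section{1+1 Directed-Polymer formulation}\label{sec:model}

\subsection{Model and free-energy correlators}

A polymer $y(s)$ of length, or `time', $t$ starts at $y(0)=0$ and has energy $\int_0^t ds\,[\frac c2(\partial_sy)^2+V(s,y(s))]$. The potential is centered and Gaussian, with
\begin{equation}
 \overline{V(s,y)V(s',y')}=D\,\delta(s-s')\,R_\xi(y-y'),\qquad R_\xi(y)=\xi^{-1}R_1(y/\xi).
\end{equation}
We assume that $R_1\not\equiv0$ is even, smooth and positive definite, and that it has Gaussian or faster decay together with each of its derivatives. It may change sign. We set $\kappa_0=\int R_1$. The random-bond normalization is $\kappa_0=1$, and we also allow $\kappa_0=0$. With $\hat R_1$ the Fourier transform,
\begin{equation}
 \kappa_1=\int\frac{dp}{2\pi}\,\frac{\kappa_0^2-\hat R_1(p)^2}{p^2}. \label{eq:fourier}
\end{equation}
Thus $\kappa_1>0$ if $R_1\ge0$, and $\kappa_1<0$ if $\kappa_0=0$.

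Let $\bar F(t,y)$ be the free energy of the polymer ending at $y$, minus its value without disorder. By the statistical tilt symmetry (STS), its law is invariant under translations of $y$. Following Ref.~\cite{ALG} we define
\begin{equation}
 \bar C(t,y)=\overline{[\bar F(t,y)-\bar F(t,0)]^2},\qquad \bar R(t,y)=\tfrac12\partial_y^2\bar C(t,y).
\end{equation}
The amplitude is the integral of $\bar R$ at infinite time, that is,
\begin{equation}
 \Dt=\lim_{y\to\infty}\,\lim_{t\to\infty}\,\partial_y\bar C(t,y). \label{eq:def}
\end{equation}
We neither assume nor prove that these limits exist. Every statement about $\Dt$ below holds for both the upper and the lower limits.

\subsection{Reduced units and polymer measure}

We measure $y$ in units of $T^3/(cD)$, $t$ in units of $T^5/(cD^2)$, and energies in units of $T$. Then $c=D=T=1$, the slope $\partial_y\bar C$ is in units of $cD/T$, and $\xi$ becomes
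\begin{equation}
 \epsilon=\xi cD/T^3=(T_c/T)^3 .
\end{equation}
We write $R=R_\epsilon$. The norm $\|R\|_1=\|R_1\|_1$ does not depend on $\epsilon$. The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend only on $R_1$, and $b>0$ is such a constant, which may change from line to line. The centered Gaussian density of variance $v$ is $g_v$.

It is convenient to reverse time and the sign of $V$, which leaves all laws unchanged. A path $X$ on a time interval $J$ then has weight
\begin{equation}
 M(X)=\exp\Big[\int_J V(ds,X_s)-\tfrac12R(0)|J|\Big].
\end{equation}
The partition function $Z(s,a;s',z)$ is $g_{s'-s}(z-a)$ times the average of $M$ over Brownian bridges from $(s,a)$ to $(s',z)$. We set
\begin{equation}
 \phi_s(z)=Z(s,z;t,0),\qquad N_a=\phi_0(a),\qquad u_s=\partial_z\log\phi_s .
\end{equation}
The polymer $X^a$ from $(0,a)$ to $(t,0)$ has density $\rho^a_s(z)=Z(0,a;s,z)\phi_s(z)/N_a$ at time $s$. The noise cancels in the evolution of its transition density, which obeys $\partial_s\rho=\frac12\partial_z^2\rho-\partial_z(u_s\rho)$. At fixed disorder, $X^a$ is therefore a diffusion of unit variance and drift $u_s$ on $[0,t)$.

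At fixed $t$ and $\epsilon$, the ratio of $Z$ to the free propagator, its inverse and its spatial derivatives have moments of all orders, uniformly in the endpoints. This justifies the differentiations and exchanges of integrals made below.

Fix $x>0$ and take two thermally independent polymers $X^0$ and $X^x$ in the same disorder. Define
\begin{equation}
 Y_s=X^x_s-X^0_s,\qquad \tau=\inf\{s:Y_s=0\}\le t,\qquad \Delta=\log\frac{N_x}{N_0}+\frac{x^2}{2t}.
\end{equation}
Here $\Delta$ has the law of $\bar F(t,0)-\bar F(t,x)$, so $\bar C(t,x)=\overline{\Delta^2}$. Brackets denote thermal averages. We write $\E[\cdot]=\overline{\moy{\cdot}}$, and $\Prob$ for the corresponding probability.

\subsection{Statement of the result}

Let
\begin{equation}
 f_1=\kappa_0-\kappa_1\epsilon,\qquad \eta=\epsilon^2\log(1/\epsilon).
\end{equation}
\textit{There is $\epsilon_0>0$, depending only on $R_1$, such that the following holds for $0<\epsilon\le\epsilon_0$. For all $x>0$ and $t\ge7$,}
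\begin{equation}
 \Big|\partial_x\bar C(t,x)-f_1\Big(1-\frac{\E\tau}{t}\Big)\Big|\lesssim\eta+\epsilon^{-2}\big(e^{-bx}+t^{-1}\big), \label{eq:thm1}
\end{equation}
\textit{and at fixed $x$}
\begin{equation}
 \lim_{t\to\infty}\E\tau/t=0 . \label{eq:thm2}
\end{equation}
\textit{Moreover, for every real $q$,}
\begin{equation}
 \limsup_{x\to\infty}\,\limsup_{t\to\infty}\Big|\overline{e^{iq\Delta/\sqrt x}}-e^{-f_1q^2/2}\Big|\lesssim q^2\eta . \label{eq:thm3}
\end{equation}
Equations~\eqref{eq:thm1} and \eqref{eq:thm2} give $\Dt=f_1+O(\eta)$ in reduced units, which is Eq.~\eqref{eq:main} when $\kappa_0=1$.

\section{Exact properties at all temperatures}\label{sec:exact}

\subsection{The slope of $\bar C$ as a two-polymer observable}

This subsection adapts the argument of Ref.~\cite{GQ} to a pinned endpoint. Let $\omega(s)=1-s/t$. A bridge starting at $x$ is a bridge starting at $0$ shifted by $x\omega$. Hence
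\begin{equation}
 \partial_x\Delta=\moy{H'(X^x)},\qquad H'(X)=\int_0^t\omega(s)\,\partial_zV(ds,X_s).
\end{equation}
For fixed paths $X$ and $X'$, the Gaussian variables $H'(X)$ and $\log M(X')$ have covariance $\int\omega\,R'(X_s-X'_s)\,ds$.

We integrate $H'$ by parts in $\overline{\chi(\Delta)\,\partial_x\Delta}$, for a smooth function $\chi$ of polynomial growth. The contraction with the weight of the same path vanishes, since $R'(0)=0$. The contractions with $N_x$ involve two independent copies of $X^x$ and vanish because $R'$ is odd. Only the contraction with the $N_0$ inside $\Delta$ survives:
\begin{equation}
 \overline{\chi(\Delta)\,\partial_x\Delta}=-\int_0^t ds\,\omega(s)\,\E\big[\chi'(\Delta)R'(Y_s)\big]. \label{eq:ibp}
\end{equation}

The two polymers follow the same Markov dynamics, so they are exchangeable after $\tau$. Any odd function of $Y_s$ thus has zero thermal average on $\{\tau\le s\}$. For $|k|\le1$ set $\Omega=e^{ik\Delta}$ and
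\begin{equation}
 \mathcal D_k=-2\int_0^t ds\,\omega(s)\,\E\big[\Omega\,R'(Y_s);\,\tau>s\big]. \label{eq:Dk}
\end{equation}
Taking $\chi(\Delta)=\Delta$ and then $\chi(\Delta)=\Omega$ in Eq.~\eqref{eq:ibp} gives
\begin{equation}
 \partial_x\bar C(t,x)=\mathcal D_0,\qquad \partial_x\overline{\Omega}=-\tfrac12k^2\,\mathcal D_k . \label{eq:slope}
\end{equation}

The same exchange gives the Karlin-McGregor formula \cite{KM}. On $\{\tau>s\}$, the density of $(X^0_s,X^x_s)$ at $z<z'$ is $\mathsf A_s\Phi_s\Lambda$, where
\begin{gather}
 \mathsf A_s=Z(0,0;s,z)Z(0,x;s,z')-Z(0,0;s,z')Z(0,x;s,z)\ \ge0, \nonumber\\
 \Phi_s=\phi_s(z)\phi_s(z'),\qquad \Lambda=1/(N_0N_x). \label{eq:KM}
\end{gather}
We mostly use the coordinates $m=(z+z')/2$ and $y=z'-z$. Note that $\Phi_s$ is even in $y$.

\subsection{A corrector for the mean attraction}

The distance $Y$ has generator $\partial_y^2+\delta u_s\,\partial_y$, where $\delta u_s=u_s(X^x_s)-u_s(X^0_s)$. We will show that at short distance $\delta u_s$ is on average close to $-2G(Y_s)$, where
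\begin{equation}
 G(y)=\int_0^yR,\qquad \psi(y)=\exp\Big[-\int_0^yG\Big].
\end{equation}
The function $G$ is odd and bounded by $\|R\|_1$, and $\psi$ is even. For $y\geq0$ define $\Theta$ by
\begin{equation}
 \Theta(0)=0,\qquad \Theta'(y)=-\frac{1}{\psi(y)^{2}}\int_y^\infty\psi^2R' ,
\end{equation}
so that $\Theta''-2G\Theta'=R'$. With $\theta_s=\Theta(Y_{s\wedge\tau})$, It\=o's formula at fixed disorder reads
\begin{equation}
 d(\omega\theta_s)=-\frac{\theta_s}{t}\,ds+\omega\,\mathbf 1_{\tau>s}\Big\{R'(Y_s)+\big[\delta u_s+2G(Y_s)\big]\Theta'(Y_s)\Big\}ds+d(\text{martingale}). \label{eq:ito}
\end{equation}

\section{High-temperature amplitude}\label{sec:amplitude}

\subsection{Three estimates uniform in time}

Let $\pi_s=\Prob(|\tau-s|\le3)$. A first meeting happens only once, so
\begin{equation}
 \int ds\,\pi_s\le6 . \label{eq:once}
\end{equation}
For $3\le s\le t-4$, $y>0$ and $|k|\le1$, the appendices establish
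\begin{align}
 \Prob(Y_s\in dy,\ \tau>s)&\lesssim y\,e^{y^2}\,\pi_s\,dy, \label{eq:E1}\\
 \Big|\E\big[\Omega\,(\delta u_s+2G(y));\ Y_s\in dy,\ \tau>s\big]\Big|&\lesssim y^2\log(2+1/y)\,e^{y^2}\,\pi_s\,dy, \label{eq:E2}\\
 \Prob\Big(\min_{s'\le3}Y_{s'}\le x/4\Big)&\lesssim e^{-bx}. \label{eq:E3}
\end{align}
The constants depend only on $\|R\|_1$. By Eq.~\eqref{eq:once}, the first two bounds can be integrated over an arbitrarily long time.

\subsection{Value of the corrector}

An integration by parts gives
\begin{equation}
 \Theta'(y)=R(y)-2\int_y^\infty dz\,\frac{\psi(z)^2}{\psi(y)^2}\,G(z)R(z).
\end{equation}
Since $\log\psi$ is Lipschitz with constant $\|R\|_1$, for small $\epsilon$ we have
\begin{equation}
 |\Theta'(y)|\lesssim\epsilon^{-1}e^{-by^2/\epsilon^2},\qquad |\Theta(\infty)-\Theta(y)|\lesssim e^{-by^2/\epsilon^2}. \label{eq:thetabound}
\end{equation}
Replacing $\psi(z)^2/\psi(y)^2$ by $1$ changes $\Theta'(y)$ by $O(\epsilon\,e^{-by^2/\epsilon^2})$. The remaining integral is $2\int_y^\infty GR=G(\infty)^2-G(y)^2$. Also,
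\begin{equation}
 \iint|y-y'|R(y)R(y')=2\int dz\,\Big(\int_{-\infty}^zR\Big)\Big(\int_z^\infty R\Big)=4\int_0^\infty\big[G(\infty)^2-G^2\big].
\end{equation}
Therefore
\begin{equation}
 2\Theta(\infty)=\kappa_0-2\int_0^\infty\big[G(\infty)^2-G^2\big]+O(\epsilon^2)=f_1+O(\epsilon^2). \label{eq:thetavalue}
\end{equation}

\subsection{Slope of the correlator}

In Eq.~\eqref{eq:Dk}, the times $s>t-4$ contribute $O(\epsilon^{-2}/t)$, because $|R'|\lesssim\epsilon^{-2}$ and $\omega\le4/t$ there. The times $s<3$ contribute $O(\epsilon^{-2}e^{-bx})$, by Eq.~\eqref{eq:E3} and the decay of $R'$. On $[3,t-4]$ we use Eq.~\eqref{eq:ito}. The martingale has zero thermal average and $\Omega$ depends only on the disorder, so
\begin{equation}
 \mathcal D_k=2\E[\Omega\theta_3]-\frac2t\int_3^{t-4}\!ds\,\E[\Omega\theta_s]+2\int_3^{t-4}\!ds\,\omega\,\mathcal E_s+O\big(\epsilon^{-2}(e^{-bx}+t^{-1})\big), \label{eq:split}
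\end{equation}
where $\mathcal E_s=\E[\Omega\,(\delta u_s+2G(Y_s))\,\Theta'(Y_s);\,\tau>s]$.

By Eqs.~\eqref{eq:E3} and \eqref{eq:thetabound}, the first term is $2\Theta(\infty)\overline\Omega+O(e^{-bx})$.

By Eqs.~\eqref{eq:E1} and \eqref{eq:thetabound}, $\E|\theta_s-\Theta(\infty)\mathbf 1_{\tau>s}|\lesssim\pi_s$ for small $\epsilon$. The second term is thus $-2\Theta(\infty)\,\E[\Omega\tau]/t+O(1/t)$.

For the third term, Eqs.~\eqref{eq:once}, \eqref{eq:E2} and \eqref{eq:thetabound} give
\begin{equation}
 \int_3^{t-4}ds\,|\mathcal E_s|\lesssim\int_0^\infty\frac{dy}{\epsilon}\,e^{-by^2/\epsilon^2}\,y^2\log(2+1/y)\,e^{y^2}\lesssim\eta .
\end{equation}
With Eq.~\eqref{eq:thetavalue} we conclude that
\begin{equation}
 \mathcal D_k=f_1\,\E\big[\Omega\,(1-\tau/t)\big]+O\big(\eta+\epsilon^{-2}(e^{-bx}+t^{-1})\big). \label{eq:Dkfinal}
\end{equation}
At $k=0$ this is Eq.~\eqref{eq:thm1}.

\subsection{Infinite-time limit and Gaussian increments}

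By the STS, the law of $X^a_s-a\omega(s)$ under $\Prob$ does not depend on $a$. Together with the exchange after $\tau$, this gives $\E[Y_s;\tau>s]=\E Y_s=x\omega(s)\le x$. For any $L\geq1$, Markov's inequality yields
\begin{equation}
 \Prob(\tau>s)\le x/L+\Prob(Y_s\le L,\ \tau>s).
\end{equation}
We integrate over $s$ and use Eqs.~\eqref{eq:once} and \eqref{eq:E1}:
\begin{equation}
 \E\tau/t\le x/L+O(e^{L^2}/t).
\end{equation}
Letting $t\to\infty$ and then $L\to\infty$ proves Eq.~\eqref{eq:thm2}. The convergence is uniform for $x$ in bounded sets.

Finally, Eqs.~\eqref{eq:slope} and \eqref{eq:Dkfinal} form a linear differential equation in $x$ for $\overline\Omega$, with $\overline\Omega=1$ at $x=0$. Since $f_1>0$ for small $\epsilon$, integrating it gives
\begin{equation}
 \limsup_{t\to\infty}\big|\overline{\Omega}-e^{-f_1k^2x/2}\big|\lesssim k^2\big(\eta x+\epsilon^{-2}\big).
\end{equation}
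The choice $k=q/\sqrt x$ proves Eq.~\eqref{eq:thm3}.

\section{Synthetic outlook}\label{sec:outlook}

At high temperature, Eq.~\eqref{eq:ALG} predicts $1-f\simeq A^{-1}(T_c/T)^\gamma$. For $\kappa_0=1$ and $\kappa_1>0$, Eq.~\eqref{eq:main} therefore forces
\begin{equation}
 \gamma=3,\qquad A=1/\kappa_1 .
\end{equation}
Reference~\cite{ALG} uses $R_1(y)=e^{-y^2/4}/\sqrt{4\pi}$. Then $y-y'$ in Eq.~\eqref{eq:main} is Gaussian of variance $4$, and
\begin{equation}
 1-f\simeq\sqrt{2/\pi}\;(T_c/T)^3 .
\end{equation}
The two GVM results were $\frac{1}{4\pi}(T_c/T)^6$ and $\frac{9}{16\pi}(T_c/T)^6$. Both miss the leading correction. We do not claim that Eq.~\eqref{eq:ALG} holds beyond this order, even with $\gamma=3$.

The failure of $\gamma=3/2$ can be located. That closure attributes a nonzero scaling form to the derivative at $y=0$ of $\overline{[\partial_y\bar F(t,y)]^2\,\partial_y\bar F(t,0)}$. This derivative equals $\frac23\partial_y\overline{[\partial_y\bar F]^3}$, which vanishes by the STS. The nonlinear term on which the closure rests is thus absent.

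The coefficient has a two-body interpretation. By the weak-coupling formula of Ref.~\cite{Simon}, for $\kappa_0=1$ the bound state of $-\partial_y^2-R$ decays at the rate $f_1/2+O(\epsilon^2)$. So $f_1$ is the strength of the Dirac potential that binds two replicas equally. One could guess Eq.~\eqref{eq:main} on this basis. Our result shows that the guess is correct for the quenched average at infinite time.

The linear growth of $\bar C$ is an outcome of the proof and was not assumed. Equation~\eqref{eq:thm3} shows that the non-Gaussianity of large-distance increments is of smaller order than the shift of the amplitude. This supports the Gaussian toymodel of Ref.~\cite{ALG} at high temperature. Equation~\eqref{eq:thm1} also identifies the saturation of $\bar C$ at finite time: the slope is reduced by the mean fraction of their length that the two polymers travel before meeting.

For $\kappa_0=0$ the white-noise approximation gives no amplitude at all. Equations~\eqref{eq:fourier} and \eqref{eq:thm1} give instead a positive one, generated by the KPZ nonlinearity:
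\begin{equation}
 \Dt=\frac{(cD)^2}{T^4}\int\frac{dp}{2\pi}\,\frac{\hat R_\xi(p)^2}{p^2}\ \big[1+O(\epsilon\log(1/\epsilon))\big].
\end{equation}

\section{Link to experiments}\label{sec:exp}

For magnetic domain walls one measures the geometrical roughness. Suppose that its prefactor is proportional to $\Dt^{2/3}$ with a universal constant, as in KPZ scaling theory; we have not proved this. The $T^{-2/3}$ law of the prefactor then acquires a factor $1-\frac23\kappa_1(T_c/T)^3$ at first order. This applies only to samples well above $T_c$.

For a growing interface no such assumption is needed. The equation $\partial_th=\nu\partial_y^2h+\frac\lambda2(\partial_yh)^2+V$ corresponds to $c=1/\lambda$ and $T=2\nu/\lambda$. For growth from a point, the large-distance slope of the variance of height differences is
\begin{equation}
 \Dt=\frac{D}{2\nu}\big[1-\kappa_1\epsilon+O(\epsilon^2\log(1/\epsilon))\big],\qquad \epsilon=\frac{\xi D\lambda^2}{8\nu^3}.
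\end{equation}
The correlation length thus enters linearly, even when it is too small to be resolved directly.

\section{Conclusion}\label{sec:conclusion}

We have determined the first correction to the free-energy amplitude of a 1D interface in a correlated potential, at infinite length and with a controlled remainder. It is of relative order $(T_c/T)^3$ and its coefficient is explicit. This fixes the exponent left open in Ref.~\cite{ALG}.

The proof gives neither the next coefficient nor the value of $\Dt$ for $T\lesssim T_c$. It also does not decide whether $\Dt$ is analytic at intermediate temperatures. These are the parts of the crossover that it leaves untouched.

\appendix

\section{Removing the disorder in a time window}\label{app:window}

Fix a window $I$ of length $6$ and condition on the disorder outside it. A superscript $\circ$ denotes a quantity computed with weight $M=1$ inside $I$. Every ratio of a partition function to its $\circ$ counterpart used below has the form
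\begin{equation}
 Q=\int\mu(d\gamma)\prod_{j=1}^nM(\gamma_j),\qquad n\in\{1,2\}.
\end{equation}
Here $\mu$ is a probability measure on paths over a subinterval $[\sigma_-,\sigma_+]$ of $I$, and it does not depend on the disorder in $I$. It is a mixture, over arbitrary endpoints, of single Brownian bridges, of pairs of independent bridges, or of pairs of bridges conditioned not to meet. We show that
\begin{equation}
 \overline{Q^p}\le K_p\qquad\text{for every real }p, \label{eq:moments}
\end{equation}
where the average is over the disorder in $I$ and $K_p$ depends only on $p$ and $\|R\|_1$.

\subsection{Positive moments}

For integer $p\ge1$, $\overline{Q^p}$ is the $\mu^{\otimes p}$-average of $\exp\sum_{i<j}\int R(\gamma_i-\gamma_j)$. By H\"older's inequality it suffices to bound all exponential moments of $\int|R|(\gamma_i-\gamma_j)$, uniformly in the endpoints.

If $\gamma_i$ and $\gamma_j$ form a conditioned pair, their difference is a Bessel-3 bridge. This is the modulus of a three-dimensional Brownian bridge with a random final direction, on which we condition. In all other cases the difference is a Brownian bridge plus an independent function, on which we condition. When a path belongs to a conditioned pair, the bridge is supplied by the center of mass of that pair.

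In each case, given the past up to $\sigma_0$, the difference at time $\sigma$ has density $\lesssim\min(\sigma-\sigma_0,\sigma_+-\sigma)^{-1/2}$. The conditional mean of $\int_{\sigma_0}^{\sigma_0+\delta}|R|$ is then $\lesssim\|R\|_1\sqrt\delta$. Khasminskii's lemma \cite{Khas} states that if a nonnegative additive functional has mean at most $1/2$ from every starting time and state, then its exponential has mean at most $2$. Applying it on finitely many short intervals proves the bound.

\subsection{Negative moments}

We use Talagrand's concentration argument, as in Refs.~\cite{CH,MF}. Write $V$ as a linear image of a white noise. Then $\log Q$ is a convex function of that noise. The bounds just proved give $\overline{Q^2}\lesssim1$ and $\overline{\|\nabla Q\|^2}\lesssim1$, and Jensen's inequality gives $\overline Q\gtrsim1$.

By the Paley-Zygmund and Markov inequalities, there is a constant $K$ such that the event $\mathcal G=\{Q\ge1/K,\ \|\nabla\log Q\|\le K\}$ has probability at least $1/K$. Convexity gives $\log Q\ge-\log K-Kd$, where $d$ is the Cameron-Martin distance from the noise to $\mathcal G$. By Gaussian isoperimetry $d$ has a Gaussian tail, with constants depending only on $K$. This proves Eq.~\eqref{eq:moments} for $p<0$.

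\section{Close approaches and first meetings}\label{app:meet}

\subsection{Reduction to free propagation}

Take $I=[s-3,s+3]$. Without disorder, $m$ and $y$ diffuse independently, with variances $1/2$ and $2$ per unit time. Below, $g_v\otimes g_{v'}$ acts by convolution in $(m,y)$. Define
\begin{equation}
 \widehat\Phi=(g_{3/2}\otimes g_{10})*\Phi_{s+3},\qquad
 \mathcal N_s(y)=\int dm\ \overline{\mathsf A^\circ_s(m,y)\,\widehat\Phi(m,y)\,\Lambda^\circ}.
\end{equation}
We will prove
\begin{equation}
 \mathcal N_s(y)\lesssim y\,e^{y^2}\,\pi_s . \label{eq:key}
\end{equation}
This implies Eq.~\eqref{eq:E1}. Indeed, H\"older's inequality and Eq.~\eqref{eq:moments} give $\overline{\mathsf A_s\Phi_s\Lambda}\lesssim\overline{\mathsf A^\circ_s\Phi^\circ_s\Lambda^\circ}$, and $\Phi^\circ_s=(g_{3/2}\otimes g_6)*\Phi_{s+3}\lesssim\widehat\Phi$.

Write $\pi_s=\overline{\mathsf H\Lambda}$, where $\mathsf H$ is the unnormalized weight of the pairs that first meet in $I$. By the exchange at $\tau$, $\mathsf H$ is twice the weight of the pairs that have not met before $I$ and leave $I$ in reversed order. So $\mathsf H/\mathsf H^\circ$ is a mixture over pairs of independent bridges. Equation~\eqref{eq:moments} and Jensen's inequality then give
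\begin{equation}
 \pi_s\gtrsim\overline{\mathsf H^\circ\Lambda^\circ}. \label{eq:hit}
\end{equation}

Both $\int dm\,\mathsf A^\circ_s\widehat\Phi$ and $\mathsf H^\circ$ are integrals over the position $(m_1,y_1)$, $y_1>0$, of the pair at time $s-3$, against the same nonnegative weight $\mathsf A_{s-3}$. It suffices to compare the two integrands at fixed $(m_1,y_1)$.

\subsection{An autocorrelation inequality}

Set
\begin{equation}
 \varphi(z)=g_6(z-m_1)\,\phi_{s+3}(z)\ge0,\qquad \mathsf a(y_2)=\int dz\,\varphi(z)\varphi(z+y_2).
\end{equation}
Equivalently, $\mathsf a(y_2)=g_{12}(y_2)\int dm_2\,g_3(m_2-m_1)\Phi_{s+3}(m_2,y_2)$. By the reflection principle, the two integrands are respectively
\begin{align}
 \mathsf n&=\big[g_6(y-y_1)-g_6(y+y_1)\big]\int_{\mathbb R}dy_2\,\frac{g_{10}(y-y_2)}{g_{12}(y_2)}\,\mathsf a(y_2),\\
 \mathsf h&=2\,e^{-y_1^2/24}\int_0^\infty dy_2\,e^{-y_1y_2/12}\,\mathsf a(y_2).
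\end{align}
The bracket equals $g_6(y-y_1)(1-e^{-yy_1/3})$. Using $(y_1-y)^2\ge\frac34y_1^2-3y^2$ and $(y_2-y)^2\ge\frac9{10}y_2^2-9y^2$, we get
\begin{equation}
 \mathsf n\lesssim y\,e^{y^2}\;y_1e^{-y_1^2/16}\int_{\mathbb R}dy_2\,e^{-y_2^2/300}\,\mathsf a(y_2). \label{eq:nbound}
\end{equation}

Now cut the line into cells $[i\delta,(i+1)\delta)$, and let $\varphi_i$ be the integral of $\varphi$ over the $i$th cell. By the Cauchy-Schwarz inequality, for every integer $j$,
\begin{equation}
 \int_{j\delta}^{(j+1)\delta}\mathsf a\le\sum_i\varphi_i(\varphi_{i+j}+\varphi_{i+j+1})\le2\sum_i\varphi_i^2\le4\int_0^\delta\mathsf a .
\end{equation}
We choose $\delta=1/(1+y_1)$ and sum over $j$:
\begin{equation}
 \int_{\mathbb R}dy_2\,e^{-y_2^2/300}\,\mathsf a\lesssim(1+y_1)\int_0^\delta\mathsf a\lesssim(1+y_1)\int_0^\infty dy_2\,e^{-y_1y_2/12}\,\mathsf a .
\end{equation}
Since $y_1(1+y_1)e^{-y_1^2/16}\lesssim e^{-y_1^2/24}$, Eq.~\eqref{eq:nbound} gives $\mathsf n\lesssim y\,e^{y^2}\mathsf h$. With Eq.~\eqref{eq:hit}, this proves Eq.~\eqref{eq:key}.

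Only the positivity of $\phi_{s+3}$ was used. This is why nothing needs to be known about the stationary state.

\subsection{Early times}

Take $I=[0,6]$, and let $\mu$ be the law of the pair on $I$ with the disorder removed there. Under $\mu$, $Y$ is a mixture of bridges from $x$. The density of $Y_6$ is $g_{12}(y_2-x)$ times an even function, so its value at $-y_2$ is $e^{-xy_2/6}$ times its value at $y_2$. Hence $\mu(Y_6<-1)\le e^{-x/6}$.

If $Y_6\ge-1$, the mean of the bridge is at least $(x-1)/2$ on $[0,3]$. The event $\mathcal B$ in Eq.~\eqref{eq:E3} therefore has $\mu(\mathcal B)\lesssim e^{-bx}$.

With the disorder restored, the thermal probability of $\mathcal B$ is $Q_{\mathcal B}\,\Lambda/\Lambda^\circ$, where $Q_{\mathcal B}=\int\mu\,\mathbf 1_{\mathcal B}\,M(X^0)M(X^x)$. The Cauchy-Schwarz inequality and the exponential moments of Appendix~\ref{app:window} give $\overline{Q_{\mathcal B}^2}\lesssim\mu(\mathcal B)$. A second use of Cauchy-Schwarz, with Eq.~\eqref{eq:moments}, proves Eq.~\eqref{eq:E3}.

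\section{Mean relative drift at short distance}\label{app:drift}

\subsection{A two-body equation with a bounded source}

Fix $s$, $m$ and $y>0$, and take $I=[s-3,s+3]$. For $0\le\sigma\le1$ define
\begin{equation}
 \mathcal W=\Omega\,\Lambda\,\mathsf A_s(m,y),\qquad \mathsf G_\sigma(m',y')=\overline{\mathcal W\,\Phi_{s+\sigma}(m',y')} .
\end{equation}
We have $[u_s(z')-u_s(z)+2G(y)]\Phi_s=2\psi\,\partial_y(\Phi_s/\psi)$. By Eq.~\eqref{eq:KM}, the density to be bounded in Eq.~\eqref{eq:E2} is therefore
\begin{equation}
 2\psi(y)\int dm\ \partial_{y'}\!\left[\frac{\mathsf G_0(m,y')}{\psi(y')}\right]_{y'=y}. \label{eq:density}
\end{equation}

The field $\phi$ solves the stochastic heat equation backwards in time. With $z_\pm=m'\pm y'/2$, the backward It\=o formula gives
\begin{equation}
 -d\Phi=\big[\tfrac14\partial_{m'}^2+\partial_{y'}^2+R(y')\big]\Phi\,d\sigma+\Phi\,\big[V(d\sigma,z_-)+V(d\sigma,z_+)\big].
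\end{equation}
A backward It\=o integral is a Skorokhod integral. Its average against $\mathcal W$ is thus the average of its integrand against the functional derivative of $\mathcal W$, convolved with $R$ \cite{Nualart}. The factor $\mathsf A_s$ does not depend on the disorder after $s$, and $\delta\log N_a/\delta V(s',z)=\rho^a_{s'}(z)$. Hence
\begin{gather}
 -\partial_\sigma\mathsf G_\sigma=\big[\tfrac14\partial_{m'}^2+\partial_{y'}^2+R(y')\big]\mathsf G_\sigma-\mathsf S_\sigma, \label{eq:pde}\\
 \mathsf S_\sigma=\overline{\mathcal W\,\Phi_{s+\sigma}\,[U(z_-)+U(z_+)]},\qquad U=R*\big[(1+ik)\rho^0_{s+\sigma}+(1-ik)\rho^x_{s+\sigma}\big]. \nonumber
\end{gather}

Without disorder in $I$, each polymer is a mixture of bridges of length $6$, so $\rho^{a\circ}_{s+\sigma}\le1$. By Eq.~\eqref{eq:moments}, $\rho^a_{s+\sigma}(z)$ has bounded moments of every order given the disorder outside $I$. The same holds for $U(z)$, since $\|R\|_1$ is bounded. H\"older's inequality then gives
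\begin{equation}
 |\mathsf G_\sigma|+|\mathsf S_\sigma|\lesssim\overline{\Lambda^\circ\,\mathsf A^\circ_s(m,y)\,\Phi^\circ_{s+\sigma}(m',y')} . \label{eq:majorant}
\end{equation}

The potential $R$ in Eq.~\eqref{eq:pde} is of size $1/\epsilon$. Dividing by $\psi$ removes it, because $\psi''/\psi=G^2-R$:
\begin{equation}
 -\partial_\sigma\frac{\mathsf G_\sigma}{\psi}=\big[\tfrac14\partial_{m'}^2+\partial_{y'}^2-2G\partial_{y'}\big]\frac{\mathsf G_\sigma}{\psi}+\frac{G^2\mathsf G_\sigma-\mathsf S_\sigma}{\psi}. \label{eq:conj}
\end{equation}
All coefficients are now bounded uniformly in $\epsilon$. The unknown and the source are both even in $y'$.

\subsection{Gradient estimate for even functions}

Let $P_\sigma$ and $P^0_\sigma$ be the semigroups of $\partial_y^2-2G\partial_y$ and $\partial_y^2$. For any function $F$, $|\partial_yP^0_\sigma F|\lesssim\sigma^{-1/2}g_{4\sigma}*|F|$. If $F$ is even, this derivative vanishes at $0$. Bounding the second derivative when $y\le\sqrt\sigma$, we obtain for even $F$
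\begin{equation}
 |\partial_yP^0_\sigma F(y)|\lesssim\ell^0_y(\sigma)\,(g_{4\sigma}*|F|)(y),\qquad \ell^0_y(\sigma)=\min(\sigma^{-1/2},\,y/\sigma). \label{eq:free}
\end{equation}
Duhamel's formula reads
\begin{equation}
 \partial_yP_\sigma F=\partial_yP^0_\sigma F-2\int_0^\sigma d\sigma'\,\partial_yP^0_{\sigma'}\big[G\,\partial_yP_{\sigma-\sigma'}F\big].
\end{equation}
Iterating it with the bound $\sigma^{-1/2}$ produces a convergent series, and gives $|\partial_yP_\sigma F|\lesssim\sigma^{-1/2}g_{4\sigma}*|F|$ for $\sigma\le1$. For even $F$ the function in brackets is even. We insert the last bound there and apply Eq.~\eqref{eq:free}:
\begin{equation}
 |\partial_yP_\sigma F(y)|\lesssim\ell_y(\sigma)\,(g_{4\sigma}*|F|)(y),\qquad
 \ell_y(\sigma)=\ell^0_y(\sigma)+\int_0^\sigma\frac{\ell^0_y(\sigma')\,d\sigma'}{\sqrt{\sigma-\sigma'}}. \label{eq:grad}
\end{equation}
A direct integration shows that
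\begin{equation}
 \ell_y(1)+\int_0^1\ell_y(\sigma)\,d\sigma\lesssim y\log(2+1/y). \label{eq:ell}
\end{equation}

\subsection{End of the estimate}

We solve Eq.~\eqref{eq:conj} from $\sigma=1$ down to $\sigma=0$ by Duhamel's formula. The kernel is $g_{\sigma/2}$ in $m$ and $P_\sigma$ in $y$. We then differentiate in $y$ and apply Eqs.~\eqref{eq:majorant} and \eqref{eq:grad}.

The ratio $\psi(y)/\psi(y')\le e^{\|R\|_1|y-y'|}$ is absorbed by replacing $g_{4\sigma}$ with $g_{6\sigma}$. For all $0<\sigma\le1$,
\begin{equation}
 (g_{\sigma/2}\otimes g_{6\sigma})*\Phi^\circ_{s+\sigma}=(g_{3/2}\otimes g_{6+4\sigma})*\Phi_{s+3}\lesssim\widehat\Phi .
\end{equation}
By Eq.~\eqref{eq:ell}, the modulus of the density \eqref{eq:density} is thus $\lesssim y\log(2+1/y)\,\mathcal N_s(y)$. Equation~\eqref{eq:key} now gives Eq.~\eqref{eq:E2}.

\end{document}
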